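\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Robust filtering with unbounded sensor function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear filtering, robustness, rough paths, unbounded coefficients}
\subjclass[2020]{60G35, 60L20, 60H10, 93E11}

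\begin{abstract}
We determine how fast the sensor $h$ in a nonlinear filtering problem may grow if the filter is to depend continuously on the observation. Suppose that the derivatives of $h$ are bounded by a multiple of $(1+|x|+|h(x)|)^{\gamma}$. For $\gamma\le 1/(1-\alpha)$ we prove that the filter is a locally Lipschitz function of the $\alpha$-H\"older rough path lift of the observation. The noises may be correlated, the observation multidimensional, the signal degenerate and the drift unbounded. For every larger $\gamma$ there is a model in which each version of the filter is discontinuous at almost every observation path. In particular, robustness holds for all quadratic sensors and fails for a cubic polynomial in two variables.
\end{abstract}

\maketitle

\section*{Introduction}

In the filtering problem for diffusions, a \emph{signal} $X$ in $\R^n$ and an \emph{observation} $Y$ in $\R^d$ solve the It\^o equations
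\begin{align}\label{eqn:model}
\begin{split}
 dX_t&=b(X_t)\,dt+\sigma(X_t)\,dB_t+\rho(X_t)\,dW_t,\\
 dY_t&=h(X_t)\,dt+dW_t,\qquad Y_0=0,\quad t\in[0,T].
\end{split}
\end{align}
Here $B$ and $W$ are standard Brownian motions, and $X_0,B,W$ are independent. The function $h$ is called the \emph{sensor}. The \emph{filter} $\pi(f)=\E[f(X)\,|\,Y_t,\ t\le T]$ is a function of the observed path which is defined only up to null sets, whereas interpolated data always lie in a null set. Clark \cite{Cla78} therefore asked for a \emph{robust} version of the filter, i.e.\ one which is continuous in the observation.

For $\rho=0$, versions which are continuous in the uniform norm are constructed in \cite{Cla78,CC05}; for correlated noise and scalar observations see \cite{DS87}. In general the uniform norm is too weak. Crisan, Diehl, Friz and Oberhauser \cite{CDFO13} proved that the filter is instead a locally Lipschitz function of the rough path $\Y$ consisting of $Y$ and its iterated Stratonovich integrals. Other approaches are given in \cite{DOR15,BFLZ25}. These theorems require $b$ and $h$ to be bounded, so they exclude even a linear sensor. Models of Kalman--Bucy type, whose filter is Gaussian, are treated separately in \cite{BFLZ25}.

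Unbounded sensors also have a long history. For independent noises, Sussmann \cite{Sus81} treated the one-dimensional cubic sensor, and the pathwise Zakai equation was solved under various growth conditions in \cite{FM82,BBH83}; cf.\ \cite{Flo93} for correlated noise with scalar observation. Recent well-posedness results for the filtering equations with unbounded coefficients are \cite{SZY26,XXY26}. To our knowledge, two questions have remained open. Does the theorem of \cite{CDFO13} hold for unbounded sensors and drifts? And which growth of the sensor is compatible with robustness at all?

We answer both questions. The relevant condition is
\begin{align}\label{eqn:growth_intro}
 |D^jh(x)|\le C\bigl(1+|x|+|h(x)|\bigr)^{\gamma},\qquad 1\le j\le 6 .
\end{align}
Our first main result (Theorem \ref{thm:robust}) gives local Lipschitz continuity in the $\alpha$-H\"older rough path metric if $\gamma\le 1/(1-\alpha)$. We assume that $\sigma$ and $\rho$ are bounded, that $X_0$ has Gaussian tails and that $b$ satisfies one-sided growth conditions. Our second main result (Theorem \ref{thm:failure}) shows that robustness can fail for every $\gamma>1/(1-\alpha)$, already for $b=0$ and $\rho=0$. Since observations are $\alpha$-H\"older only for $\alpha<1/2$, the critical exponent is $\gamma=2$.

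The threshold has a simple explanation. A sensor with gradient $L$ can imitate the oscillations of the observation up to frequency $L$. For an $\alpha$-H\"older path, this may raise the log-likelihood by $L^{2-2\alpha}$. The gain competes with a cost $|x|^2$ for reaching the point $x$ and a cost $|h(x)|^2$ for staying there.

For polynomial sensors our results take the following form.

\begin{theorem}\label{thm:intro}
Let $b$ be Lipschitz continuous, $\sigma$ bounded and Lipschitz continuous, $\rho\in C_b^6$, $X_0$ Gaussian (possibly degenerate) and $h$ a polynomial.
\begin{itemize}
\item[(i)] Assume that $h$ has degree at most $2$, or that $n=1$. Let $\alpha\in(1/3,1/2)$ and let $f$ be bounded and Lipschitz continuous. Then $\pi(f)$ has a locally Lipschitz version on an open set of $\alpha$-H\"older rough paths which contains $\Y$ almost surely. If $\rho=0$, it has a version which is defined for all continuous paths starting at $0$ and is locally Lipschitz in the uniform norm.
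\item[(ii)] Let $T=1$ and $X_t=(\Theta,B_t)$ with $\Theta$ standard normal, and let $h(x)=(1+x_1^2)x_2$. Then, for every $\alpha<1/2$, every version of $\E[(1-|X_1^1|)^+\,|\,Y_t,\ t\le1]$ is discontinuous in the $\alpha$-H\"older topology at almost every observation path.
\end{itemize}
\end{theorem}

\begin{proof}
The sensors in (i) satisfy \eqref{eqn:growth_intro} with $\gamma=1$, so Theorem \ref{thm:robust} applies. Part (ii) is the case $\gamma=2$ of Theorem \ref{thm:failure}.
\end{proof}

We add some comments on the method.
\begin{itemize}
\item[(i)] As in \cite{CDFO13}, the signal and the likelihood for a fixed observation path are defined by a flow decomposition.
\item[(ii)] The main step is an exponential moment bound for the likelihood. It comes from a Lyapunov function which is transported by the rough flow over a short time window and then averaged. This is a pathwise variant of the perturbed test function method \cite{Kus84}. The length of the window depends on the state, as do the time steps in Davie's non-explosion argument \cite{Dav08}.
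\item[(iii)] For superlinear drifts we use an observation of Riedel and Scheutzow \cite{RS17}: a one-sided bound on the drift survives a change of variables close to the identity, provided the tangential part of the drift is controlled.
\end{itemize}

Section \ref{sec:notation} collects the facts about rough flows that we need. Section \ref{sec:prelim} contains the assumptions and the definition of the pathwise filter. The moment bound is proved in Section \ref{sec:moments}, robustness in Section \ref{sec:robust}, and its failure above the threshold in Section \ref{sec:failure}.

\section{Notation, facts about rough flows}\label{sec:notation}

We refer to \cite{FV10,FH14} for rough path theory. Let $\alpha\in(1/3,1/2)$. For rough paths $\y=(y,\mathbb Y)$ and $\tilde\y$ over $\R^d$, set
\[
 \varrho_\alpha(\y,\tilde\y)=\sup_{0\le s<t\le T}\frac{|y_{s,t}-\tilde y_{s,t}|}{(t-s)^\alpha}
 +\sup_{0\le s<t\le T}\frac{|\mathbb Y_{s,t}-\tilde{\mathbb Y}_{s,t}|}{(t-s)^{2\alpha}} .
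\]
We write $\cC^\alpha$ for the $\varrho_\alpha$-closure of the lifts of smooth paths starting at $0$. The Stratonovich lift of a Brownian motion lies in $\cC^\alpha$ almost surely. All paths are extended as constants after time $T$. For $\eps,\delta\in(0,1]$ put
\[
 [\y]_\delta=\sup_{0<t-s\le\delta}\frac{|y_{s,t}|+|\mathbb Y_{s,t}|^{1/2}}{(t-s)^\alpha},
 \qquad \cU(\eps,\delta)=\{\y\in\cC^\alpha:[\y]_\delta<\eps\}.
\]
The sets $\cU(\eps,\delta)$ are open, and they are bounded by Chen's relation. Smooth approximation shows that $[\y]_\delta\to0$ as $\delta\to0$ for each $\y\in\cC^\alpha$. Hence
\begin{align}\label{eqn:cover}
 \cC^\alpha=\bigcup_{\delta\in(0,1]}\cU(\eps,\delta)\qquad\text{for every }\eps\in(0,1].
\end{align}

\begin{lemma}\label{lemma:flows}
Let $F=(F_1,\dots,F_d)$ be $C_b^6$ vector fields on a Euclidean space, and let $\Phi_{s,t}$ be the flow of $dx=F(x)\,d\y$.
\begin{itemize}
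\item[(i)] The maps $\Phi_{0,t}$ are $C^3$ diffeomorphisms. The functions $\Phi_{0,t}-\mathrm{id}$ and $\Phi_{0,t}^{-1}-\mathrm{id}$ belong to $C_b^3$ and are continuous in $t$. On bounded subsets of $\cC^\alpha$ they are bounded and Lipschitz continuous in $\y$ with respect to the $C^3_b$-norm, uniformly in $t$.
\item[(ii)] If $\y\in\cU(\eps,\delta)$, $0\le t-s\le\delta$ and $v=\eps(t-s)^\alpha$, then
\[
 \|\Phi_{s,t}-\mathrm{id}\|_{C_b^2}\le Cv,\qquad |\Phi_{s,t}(x)-x-F(x)y_{s,t}|\le Cv^2,
\]
with $C$ independent of $\eps$ and $\delta$.
\end{itemize}
All constants depend on $F$ only through a bound for $\|F\|_{C_b^6}$.
\end{lemma}

\begin{proof}
Part (i) is proved in \cite[Section 8.9]{FH14}. For the first bound in (ii), reparametrize $[s,t]$ to $[0,1]$. The rough path then has distance at most $2v$ from the trivial one, and (i) applies. The second bound follows from the Euler estimate \cite[Corollary 10.15]{FV10}.
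\end{proof}

Let $\rho\in C_b^6$, with columns $\rho_i$, and let $h\in C^6$ grow at most polynomially together with its derivatives. We denote by $\phi_{s,t}$ the flow of $dx=\rho(x)\,d\y$ and set
\[
 \psi_{s,t}(x)=\int_s^t h(\phi_{s,r}(x))\,d\y_r,\qquad \phi_t=\phi_{0,t},\qquad\psi_t=\psi_{0,t}.
\]
Then $(x,j)\mapsto(\phi_{s,t}(x),j+\psi_{s,t}(x))$ is the flow of the vector fields $(\rho_i,h_i)$ on $\R^{n+1}$. In particular
\begin{align}\label{eqn:cocycle}
 \phi_s=\phi_{t,s}\circ\phi_t,\qquad \psi_s=\psi_t+\psi_{t,s}\circ\phi_t\qquad(t\le s).
\end{align}
On a bounded set of rough paths, $\phi_t-\mathrm{id}$ is bounded. Thus $\psi_t(x)$ depends only on the restriction of $h$ to a ball of fixed radius around $x$, and it depends on $h$ linearly. Cutting off $h$ and applying Lemma \ref{lemma:flows}(i), we find $C$ and $q$ such that on this bounded set
\begin{align}\label{eqn:psi_global}
 |D^j\psi_t(x)|\le C(1+|x|)^q,\qquad |D^j(\psi_t-\tilde\psi_t)(x)|\le C(1+|x|)^q\varrho_\alpha(\y,\tilde\y),\qquad 0\le j\le3 .
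\end{align}
Here and below, a tilde marks the objects belonging to $\tilde\y$.

\emph{Convention for $\rho=0$.} In this case we allow every $\alpha\in[0,1/2)$ and omit the second level from all definitions. So $\cC^\alpha$ is the closure of the smooth paths in the H\"older norm, and $\cC^0$ carries the uniform topology. Lemma \ref{lemma:flows} will then be used only for vector fields of the form $(0,g_i(x))$. Their flow is $(x,j)\mapsto(x,j+g(x)\cdot y_{s,t})$, for which its conclusions are obvious.

\section{Preliminaries}\label{sec:prelim}

With $a^-=\max(-a,0)$, define
\[
 m(x)=\bigl(1+|x|^2+|h(x)|^2\bigr)^{1/2},\qquad \cE(x)=m(x)^2+\langle b(x),x\rangle^- .
\]
We use the following assumptions.
\begin{itemize}
\item[(A)] $\sigma$ is bounded and Lipschitz continuous, $\rho\in C_b^6$, and $\E\exp(c_0|X_0|^2)<\infty$ for some $c_0>0$.
\item[(B)] $\langle b(x),x\rangle\le C(1+|x|^2)$ and $m|b|\le C\cE$. The Lipschitz constant $\ell(x)$ of $b$ on the closed unit ball around $x$ is bounded by a polynomial, and $\ell(x)/\cE(x)\to0$ as $|x|\to\infty$.
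\item[(H$_\gamma$)] $h\in C^6$ grows at most polynomially, and $|D^jh|\le Cm^\gamma$ for $1\le j\le6$.
\end{itemize}

\begin{remark}
Every globally Lipschitz drift satisfies (B). If $h$ grows at most linearly, the first two inequalities in (B) follow from the radial and tangential growth conditions of \cite{RS17}. For example, $b(x)=x-|x|^2x$ is admissible with any such sensor. For $n=1$ it is also admissible with $h(x)=x^3$.
\end{remark}

Under (A) and (B), equation \eqref{eqn:model} has a unique global solution. Put
\[
 \hat b=b-\rho h-\frac12\sum_i(D\rho_i)\rho_i,\qquad
 c=-\frac12|h|^2-\frac12\sum_i\rho_i\cdot\nabla h_i,\qquad
 L=\hat b\cdot\nabla+\frac12\operatorname{tr}(\sigma\sigma^{\top}D^2).
\]
For a fixed $\y\in\cC^\alpha$ we need to give a meaning to the system
\begin{align}\label{eqn:formal}
 dX=\hat b(X)\,dt+\sigma(X)\,dB+\rho(X)\,d\y,\qquad dI=c(X)\,dt+h(X)\,d\y,\quad I_0=0 .
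\end{align}

\begin{definition}\label{def:solution}
Let $\eta_t=\psi_t\circ\phi_t^{-1}$. Let $(Z,J)$ solve
\begin{align}
 dZ_t&=(L\phi_t^{-1})(X^\y_t)\,dt+(D\phi_t^{-1}\,\sigma)(X^\y_t)\,dB_t,& Z_0&=X_0,\label{eqn:Z}\\
 dJ_t&=(c-L\eta_t)(X^\y_t)\,dt-(D\eta_t\,\sigma)(X^\y_t)\,dB_t,& J_0&=0,\label{eqn:J}
\end{align}
where $X_t^\y=\phi_t(Z_t)$, and set $I_t^\y=J_t+\eta_t(X_t^\y)$. The coefficients are locally Lipschitz in $Z$, so the solution exists up to an explosion time $\zeta$. We put $\zeta=\infty$ if there is no explosion in $[0,T]$. The \emph{unnormalized filter} is the measure on $C([0,T],\R^n)$ given by
\[
 \mu^\y(f)=\E\bigl[f(X^\y)\exp(I_T^\y);\ T<\zeta\bigr].
\]
\end{definition}

For $u\in C^{1,2}$ and $u_t=u(t,\cdot)$, It\^o's formula and the chain rule give
\begin{align}\label{eqn:ito}
 du(t,Z_t)=\bigl[\partial_tu(t,Z_t)+L(u_t\circ\phi_t^{-1})(X^\y_t)\bigr]dt+\bigl(D(u_t\circ\phi_t^{-1})\,\sigma\bigr)(X^\y_t)\,dB_t .
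\end{align}
For smooth $y$ we may take $u=\phi$ and $u=\psi$. This shows that $(X^\y,I^\y)$ is then the classical solution of \eqref{eqn:formal}.

The drift $\hat b$ need not satisfy any one-sided bound, so explosion can really occur. The Kallianpur--Striebel formula remains valid nevertheless.

\begin{lemma}\label{lemma:KS}
Assume {\rm(A)}, {\rm(B)} and {\rm(H$_\gamma$)} for some $\gamma$. Let $(X,Y)$ solve \eqref{eqn:model}, and let $\bar Y$ be a $d$-dimensional Brownian motion with Stratonovich lift $\bar\Y$. Then for all bounded measurable $f,G\ge0$,
\[
 \E[f(X)G(Y)]=\E\bigl[\mu^{\bar\Y}(f)\,G(\bar Y)\bigr].
\]
\end{lemma}

\begin{proof}
Take $\bar Y$ independent of $(X_0,B)$. Let $(\bar X,\bar I)$ solve \eqref{eqn:formal} with $\circ\,d\bar Y$ in place of $d\y$, up to its explosion time $\bar\zeta$. In It\^o form,
\[
 d\bar X=(b-\rho h)(\bar X)\,dt+\sigma(\bar X)\,dB+\rho(\bar X)\,d\bar Y,\qquad d\bar I=h(\bar X)\,d\bar Y-\tfrac12|h(\bar X)|^2dt .
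\]
Girsanov's theorem up to the exit time from the ball of radius $R$, together with uniqueness for \eqref{eqn:model}, yields
\[
 \E\bigl[f(X)G(Y);\ \|X\|_\infty<R\bigr]=\E\bigl[f(\bar X)G(\bar Y)e^{\bar I_T};\ T<\bar\zeta,\ \|\bar X\|_\infty<R\bigr].
\]
Let $R\to\infty$. By Fubini's theorem, it remains to show that for almost every fixed $\bar Y$ the pairs $(\bar X,\bar I)$ and $(X^{\bar\Y},I^{\bar\Y})$ coincide almost surely, including their lifetimes.

Suppose first that $b$ and $h$ have compact support and that $X_0$ is bounded. By \cite[Theorems 2 and 3]{CDFO13}, the classical solutions of \eqref{eqn:formal} converge uniformly in probability when smooth paths converge to $\y$, and for almost every $\bar Y$ the limit at $\y=\bar\Y$ is $(\bar X,\bar I)$. By Lemma \ref{lemma:flows}(i) and the stability of It\^o equations with Lipschitz coefficients, this limit is also $(X^\y,I^\y)$.

In general, multiply $b$ and $h$ by a smooth cutoff which equals $1$ on the ball of radius $R$, and replace $X_0$ by $X_0\mathbf 1_{\{|X_0|<R\}}$. Neither pair is changed before its first component leaves the ball of radius $R-1-2\sup_t\|\phi_t-\mathrm{id}\|_\infty$. Letting $R\to\infty$ through the integers finishes the proof.
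\end{proof}

\section{Exponential moments of the likelihood}\label{sec:moments}

Throughout this section we assume (A), (B) and (H$_\gamma$) with $\gamma=1/(1-\alpha)$. Thus
\[
 1\le\gamma<2,\qquad \gamma\alpha=\gamma-1 .
\]

\begin{proposition}\label{prop:moment}
There are $\eps\in(0,1]$ and $\kappa>0$ such that for every $\delta\in(0,1]$,
\[
 \sup_{\y\in\cU(\eps,\delta)}\E\Bigl[\exp\Bigl(2I_T^\y+\kappa\int_0^T\cE(X_t^\y)\,dt\Bigr);\ T<\zeta\Bigr]<\infty .
\]
\end{proposition}

We prepare the proof with two lemmas. Fix $\y\in\cU(\eps,\delta)$. In this section, constants $C$, $C_1$, $c_1$ and all smallness conditions on $\eps$ are \emph{independent of $\delta$ and $\y$}. The constants are also independent of $\eps$ and of the parameters $\lambda_0,\Lambda$ introduced below. Set
\[
 K=\delta^{-1/\gamma},\qquad M(x)=\bigl(K^2+|x|^2+|h(x)|^2\bigr)^{1/2}.
\]
Then $M\ge m\ge1$ and $M^{-\gamma}\le\delta$. From (H$_\gamma$),
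\begin{align}\label{eqn:DM}
 |DM|\le CM^\gamma,\qquad |D^2M|\le CM^{2\gamma-1}.
\end{align}
Integrating the first bound along a segment, for as long as $M\le 2M(x)$, we find $c_1\in(0,1]$ such that
\begin{align}\label{eqn:slow}
 |x'-x|\le c_1M(x)^{1-\gamma}\quad\Longrightarrow\quad \frac9{10}\le\frac{M(x')}{M(x)}\le\frac{11}{10}.
\end{align}

\begin{lemma}\label{lemma:local}
Let $\eps$ be small, $x\in\R^n$, $M=M(x)$ and $0\le s-t\le M^{-\gamma}$. Then
\begin{gather}
 |\phi_{t,s}(x)-x|+|D\phi_{t,s}(x)-\mathrm{Id}|+|D^2\phi_{t,s}(x)|\le C\eps M^{1-\gamma},\label{eqn:phi_local}\\
 |\psi_{t,s}(x)|\le C\eps M^{2-\gamma},\qquad |D\psi_{t,s}(x)|+|D^2\psi_{t,s}(x)|\le C\eps M .\label{eqn:psi_local}
\end{gather}
\end{lemma}

\begin{proof}
We have $s-t\le\delta$ and $v:=\eps(s-t)^\alpha\le\eps M^{1-\gamma}$. So \eqref{eqn:phi_local} follows from Lemma \ref{lemma:flows}(ii).

Put $r=c_1M^{1-\gamma}\le1$. By \eqref{eqn:slow}, the derivatives of $h$ of orders $1$ to $6$ are bounded by $CM^\gamma$ on $B(x,r)$. Let $P$ be the Taylor polynomial of degree $5$ of $h-h(x)$ at $x$. Fix a smooth function $\vartheta$ which is supported in the unit ball and equals $1$ on $B(0,1/2)$, and set
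\[
 g(x')=\vartheta(x'-x)P(x')+\vartheta\Bigl(\frac{x'-x}{r}\Bigr)\bigl(h(x')-h(x)-P(x')\bigr).
\]
On $B(x,r)$, the $j$-th derivative of $h-h(x)-P$ is bounded by $CM^\gamma r^{6-j}$ for $0\le j\le6$. Hence $\|g\|_{C_b^6}\le CM^\gamma$. Moreover, $g=h-h(x)$ on $B(x,r/2)$.

For small $\eps$, trajectories of $\phi$ which start in $B(x,r/4)$ at time $t$ stay in $B(x,r/2)$ until time $s$. Near $x$ we therefore have
\[
 \psi_{t,s}=h(x)\cdot y_{t,s}+\psi^g_{t,s},
\]
where $\psi^g$ is defined with $g$ in place of $h$. Apply Lemma \ref{lemma:flows}(ii) to the vector fields $(\rho_i,M^{-\gamma}g_i)$. Since $g(x)=0$, we obtain
\[
 |D\psi^g_{t,s}(x)|+|D^2\psi^g_{t,s}(x)|\le CM^\gamma v,\qquad |\psi^g_{t,s}(x)|\le CM^\gamma v^2 .
\]
Together with $|h(x)\cdot y_{t,s}|\le Mv$, this proves \eqref{eqn:psi_local}.
\end{proof}

We now construct the Lyapunov function. For $\lambda_0\in(0,1/2]$ and $\Lambda\ge1$ let
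\[
 \lambda(t)=\lambda_0e^{-\Lambda t},\qquad V(t,x)=\lambda(t)|x|^2-\sqrt\eps\,\Bigl(1-\frac tT\Bigr)M(x)^{2-\gamma},\qquad t\in[0,T].
\]
Fix a smooth $\chi\colon\R\to[0,1]$ with support in $(0,1/2)$ and $\chi=1$ on $[1/8,3/8]$. Define
\begin{gather*}
 k(t,s,x)=\chi\bigl((s-t)M(\phi_{t,s}(x))^\gamma\bigr),\qquad N(t,x)=\int_t^\infty k(t,s,x)\,ds,\\
 w(t,x)=\frac1{N(t,x)}\int_t^\infty k(t,s,x)\,\bigl[V(t,\phi_{t,s}(x))+2\psi_{t,s}(x)\bigr]\,ds .
\end{gather*}

\begin{lemma}\label{lemma:w}
For small $\eps$ the function $w$ is well defined and has the following properties, where $M=M(x)$.
\begin{itemize}
\item[(i)] $w(0,x)\le\lambda_0|x|^2$ and $w(T,x)\ge0$.
\item[(ii)] $|\nabla w(t,x)-2\lambda(t)x|\le C\sqrt\eps M$ and $|D^2w(t,x)-2\lambda(t)\mathrm{Id}|\le C\sqrt\eps M^\gamma$.
\item[(iii)] The function $u(t,z)=w(t,\phi_t(z))+2\psi_t(z)$ is of class $C^{1,2}$, and for $x=\phi_t(z)$,
\[
 \partial_tu(t,z)\le-\Lambda\lambda(t)|x|^2+C\Lambda\sqrt\eps M^2 .
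\]
\end{itemize}
\end{lemma}

\begin{proof}
We first locate the support of $k$. Let $x'=\phi_{t,s}(x)$, and suppose that $(s-t)M(x')^\gamma$ lies in the support of $\chi$. Then $s-t\le\frac12M(x')^{-\gamma}\le\delta$, and Lemma \ref{lemma:flows}(ii) gives $|x-x'|\le C\eps M(x')^{1-\gamma}$. For small $\eps$, \eqref{eqn:slow} applied at $x'$ shows that $M\le\frac{11}{10}M(x')$. Hence $s-t\le M^{-\gamma}$.

It therefore suffices to consider $0\le s-t\le M^{-\gamma}$. In this range Lemma \ref{lemma:local} applies, and $M(x')/M\in[\frac9{10},\frac{11}{10}]$. In particular, $k=1$ whenever $(s-t)M^\gamma\in[\frac15,\frac3{10}]$. Thus $N\ge M^{-\gamma}/10$.

By \eqref{eqn:DM} and \eqref{eqn:phi_local}, we have $|D^j_xk|\le CM^{j(\gamma-1)}$ for $j\le2$. Consequently,
\begin{align}\label{eqn:kernel}
 \int_t^\infty|D_x^j(k/N)|\,ds\le CM^{j(\gamma-1)},\qquad j=0,1,2 .
\end{align}
Write $w-\lambda(t)|x|^2=\int_t^\infty(k/N)\,G\,ds$, where
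\[
 G=G_0-\sqrt\eps\,\Bigl(1-\frac tT\Bigr)M(x')^{2-\gamma},\qquad G_0=\lambda(t)\bigl(|x'|^2-|x|^2\bigr)+2\psi_{t,s}(x).
\]
Lemma \ref{lemma:local} gives $|G_0|\le C\eps M^{2-\gamma}$ and $|D_xG_0|+|D_x^2G_0|\le C\eps M$. By \eqref{eqn:DM}, the first and second derivatives of $M^{2-\gamma}$ are bounded by $CM$ and $CM^\gamma$, respectively. Altogether,
\begin{align}\label{eqn:G}
 |D_x^jG|\le C\sqrt\eps\,M^{2-\gamma+j(\gamma-1)},\qquad j=0,1,2 .
\end{align}
Now (ii) follows from \eqref{eqn:kernel}, \eqref{eqn:G} and the Leibniz rule.

At $t=0$ we have $G\le(C\eps-\frac9{10}\sqrt\eps)M^{2-\gamma}\le0$ for small $\eps$. At $t=T$ we have $G=0$, because $\y$ is constant after time $T$. This proves (i).

For (iii), put $\bar k(t,s,z)=\chi((s-t)M(\phi_s(z))^\gamma)$ and $\bar N=\int_0^\infty\bar k\,ds$. By \eqref{eqn:cocycle},
\[
 u(t,z)=\int_0^\infty\frac{\bar k(t,s,z)}{\bar N(t,z)}\,\bigl[V(t,\phi_s(z))+2\psi_s(z)\bigr]\,ds .
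\]
The rough objects $\phi$ and $\psi$ are now evaluated at the integration variable only. Hence $u\in C^{1,2}$. The bracket differs from $G$ by $\lambda(t)|x|^2+2\psi_t(z)$, which does not depend on $s$. Since $\int\partial_t(\bar k/\bar N)\,ds=0$, we get
\[
 \partial_tu=\int\frac{\bar k}{\bar N}\,(\partial_tV)(t,x')\,ds+\int\partial_t\Bigl(\frac{\bar k}{\bar N}\Bigr)\,G\,ds .
\]
In the first integral, \eqref{eqn:phi_local} gives $(\partial_tV)(t,x')\le-\Lambda\lambda(t)|x|^2+C\Lambda\sqrt\eps M^{2-\gamma}$. For the second, $|\partial_t\bar k|\le CM^\gamma$ implies $\int|\partial_t(\bar k/\bar N)|\,ds\le CM^\gamma$. By \eqref{eqn:G}, the second integral is at most $C\sqrt\eps M^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
We drop the index $\y$ and set
\[
 S_t=w(t,X_t)+2I_t=u(t,Z_t)+2J_t,\qquad t<\zeta .
\]
Since $u_t\circ\phi_t^{-1}=w(t,\cdot)+2\eta_t$, the terms containing $\eta$ in \eqref{eqn:ito} and \eqref{eqn:J} cancel. It follows that $e^{S_t}$ has drift $e^{S_t}\mathcal R_t$, where
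\[
 \mathcal R_t=\partial_tu(t,Z_t)+\Bigl(Lw+\frac12|\sigma^\top\nabla w|^2+2c\Bigr)(t,X_t).
\]
Write $x=X_t$ and $\lambda=\lambda(t)$. Lemma \ref{lemma:w}(ii) and the assumptions give
\begin{align*}
 \hat b\cdot\nabla w&\le C\lambda(1+|x|^2)-2\lambda\langle b,x\rangle^-+C\lambda|x||h|+C\sqrt\eps\,M(|b|+M),\\
 \operatorname{tr}(\sigma\sigma^\top D^2w)+|\sigma^\top\nabla w|^2&\le C\lambda(1+|x|^2)+C\sqrt\eps M^2,\\
 2c&\le-|h|^2+Cm^\gamma .
\end{align*}
We bound $C\lambda|x||h|$ by $\frac12|h|^2+\frac12C^2\lambda|x|^2$ and add the estimate of Lemma \ref{lemma:w}(iii). The result is
\[
 \mathcal R_t\le(C_1-\Lambda)\lambda|x|^2-2\lambda\langle b,x\rangle^--\tfrac12|h|^2+Cm^\gamma+C\Lambda\sqrt\eps\,\bigl(M^2+M|b|\bigr).
\]

Choose $\Lambda=C_1+1$, $\lambda_0=\min(c_0,1/2)$ and $\kappa=\lambda(T)/2$. The first three terms are then at most $-2\kappa(\cE-1)$. Since $\gamma<2$, the fourth is at most $\kappa\cE/2$ plus a constant. If $|x|\ge K$, then $M^2\le2m^2$, and (B) gives $M^2+M|b|\le C\cE$. So we can fix $\eps$, independently of $\delta$, such that the last term is at most $\kappa\cE/2$ for $|x|\ge K$. For $|x|\le K$ it is bounded by a constant depending on $\delta$. Hence
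\[
 \mathcal R_t\le-\kappa\,\cE(X_t)+C_\delta ,
\]
with $C_\delta$ independent of $\y\in\cU(\eps,\delta)$.

Thus $\exp\bigl(S_t+\kappa\int_0^t\cE(X_s)\,ds-C_\delta t\bigr)$ is a nonnegative local supermartingale before time $\zeta$. Stop it when $Z$ leaves a large ball, take expectations, and keep only the event that this has not happened by time $T$. By Lemma \ref{lemma:w}(i), $S_0\le c_0|X_0|^2$ and $S_T\ge2I_T$. Letting the radius of the ball tend to infinity, we see that the expectation in the proposition is at most $e^{C_\delta T}\,\E\exp(c_0|X_0|^2)$.
\end{proof}

\section{Robust filters for unbounded sensors}\label{sec:robust}

For a function $f$ on $C([0,T],\R^n)$, let $\|f\|_{BL}$ be the sum of its supremum norm and its Lipschitz constant. We can now state the first main result.

\begin{theorem}\label{thm:robust}
Let $\alpha\in(1/3,1/2)$, or let $\rho=0$ and $\alpha\in[0,1/2)$. Assume {\rm(A)}, {\rm(B)} and {\rm(H$_\gamma$)} with $\gamma\le1/(1-\alpha)$. Then the following holds:
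\begin{enumerate}
\item The measure $\mu^\y$ is finite for every $\y\in\cC^\alpha$. Every point of $\cC^\alpha$ has a neighbourhood $\cU$ and a constant $C$ such that
\[
 |\mu^\y(f)-\mu^{\tilde\y}(f)|\le C\|f\|_{BL}\,\varrho_\alpha(\y,\tilde\y)\qquad\text{for all }\y,\tilde\y\in\cU\text{ and all }f .
\]
If $\rho=0$, this holds for bounded measurable $f$ with $\|f\|_\infty$ in place of $\|f\|_{BL}$.
\item The set $\cO=\{\y:\mu^\y(1)>0\}$ is open and contains $\Y$ almost surely. For bounded Lipschitz $f$, the map $\y\mapsto\mu^\y(f)/\mu^\y(1)$ is locally Lipschitz on $\cO$, and
\[
 \pi(f)=\mu^\Y(f)/\mu^\Y(1)\qquad\text{almost surely.}
\]
\item If $\rho=0$, or if $b$ and $\rho h$ grow at most linearly, then $\cO=\cC^\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The theorem concerns the conditional law of the whole signal path. The usual filter is obtained from functions of $X_T$.
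\item[(ii)] In general $\cO\ne\cC^\alpha$. Take $n=d=1$, $b=\sigma=0$, $\rho=1$, $h(x)=-x^3$ and $X_0=1$. For $\y=0$, equation \eqref{eqn:formal} reads $\dot X=X^3$, so $\mu^0=0$ if $T\ge1/2$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Condition (H$_\gamma$) becomes weaker as $\gamma$ increases, so we may assume $\gamma=1/(1-\alpha)$. Take $\eps$ and $\kappa$ from Proposition \ref{prop:moment}. By \eqref{eqn:cover}, it suffices to prove (1) on $\cU=\cU(\eps,\delta)$ for a fixed $\delta$. Finiteness of $\mu^\y$ follows from the proposition.

Let $\y,\tilde\y\in\cU$ with $r=\varrho_\alpha(\y,\tilde\y)>0$. We write $X,I$ for $X^\y,I^\y$ and $\tilde X,\tilde I$ for $X^{\tilde\y},I^{\tilde\y}$. From now on, constants may depend on $\delta$ but not on $\y,\tilde\y$. Put
\[
 A=\{T<\zeta\},\qquad \Gamma=\int_0^T\cE(X_t)\,dt\ \text{ on }A,\qquad d\nu=\mathbf 1_Ae^{I_T}d\PP .
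\]
We call a family $\xi=\xi(\y,\tilde\y)$ of random variables on $A$ \emph{moderate} if
\[
 \sup_{\y,\tilde\y}\bigl\|\mathbf 1_Ae^{-a\Gamma}\xi\bigr\|_{L^p(\PP)}<\infty\qquad\text{for all }a>0\text{ and }p<\infty .
\]
Sums and products of moderate families are moderate, and so is $\Gamma$. Proposition \ref{prop:moment} and the Cauchy--Schwarz inequality show that
\begin{align}\label{eqn:moderate}
 \sup_{\y,\tilde\y}\int|\xi|\,d\nu<\infty\qquad\text{for every moderate }\xi .
\end{align}

The drift in \eqref{eqn:Z} is bounded by $C\cE(X_t)$, the diffusion coefficient is bounded, and $|X_t-Z_t|\le C$. Since $X_0$ has all moments, $X^*=\sup_{t\le T}|X_t|$ is moderate.

Next we compare the two signals. Let $\Delta_t=(r^2+|Z_t-\tilde Z_t|^2)^{1/2}$. By Lemma \ref{lemma:flows}(i), there is $C_2$ such that $|X_t-\tilde X_t|\le C_2\Delta_t$. Define
\[
 \tau=\zeta\wedge\tilde\zeta\wedge\inf\bigl\{t\le T:\ t<\zeta\wedge\tilde\zeta,\ C_2\Delta_t\ge c_1m(X_t)^{1-\gamma}\bigr\},
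\]
with $\inf\emptyset=\infty$, and set $g=\ell+|b|+m^\gamma$. Note that \eqref{eqn:slow} applies to $m$, which is the case $K=1$. For $t<\tau$ it shows that
\[
 |\hat b(X_t)-\hat b(\tilde X_t)|\le Cg(X_t)|X_t-\tilde X_t| .
\]
We also have $1+|\hat b|\le Cg$. By Lemma \ref{lemma:flows}(i), the drifts of $Z$ and $\tilde Z$ therefore differ by at most $Cg(X_t)\Delta_t$ before time $\tau$, and their diffusion coefficients by at most $C\Delta_t$. By It\^o's formula, for every $p\ge2$ there is $C_p$ such that
\[
 (\Delta_t/r)^p\exp\Bigl(-C_p\int_0^tg(X_s)\,ds\Bigr)
\]
is a nonnegative local supermartingale before time $\tau$, starting at $1$. Its supremum $\Xi$ satisfies $\PP(\Xi>a)\le1/a$, so $\Xi^{1/p}$ is bounded in $L^{p-1}$.

By (B) and $\gamma<2$, we have $g/\cE\to0$ at infinity. Hence $g\le a\cE+C_a$ for every $a>0$. Since $p$ was arbitrary, it follows that
\[
 \Delta^*/r\ \text{ is moderate},\qquad\text{where }\Delta^*=\sup_{t\le\tau\wedge T}\Delta_t .
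\]
On $A$ the path $Z$ is bounded, so $\tilde Z$ cannot explode before the threshold in the definition of $\tau$ is reached. On $A\cap\{\tau\le T\}$ we thus have $1\le C\Delta^*m(X_\tau)^{\gamma-1}$. As $m$ grows at most polynomially, $\mathbf 1_{\{\tau\le T\}}/r$ is moderate.

We turn to the likelihoods. By \eqref{eqn:psi_global}, Lemma \ref{lemma:flows}(i) and the polynomial bounds on the coefficients, there is $q$ with the following property. For $t<\tau$, the differences between the drifts of $J$ and $\tilde J$, between their diffusion coefficients, and between $\eta_t(X_t)$ and $\tilde\eta_t(\tilde X_t)$ are all at most $C(1+|X_t|)^q\Delta_t$. Let $\mathcal N$ be the local martingale part of $(J-\tilde J)/r$. On $A\cap\{\tau>T\}$,
\[
 \frac{|I_T-\tilde I_T|}{r}\le C(1+X^*)^q\frac{\Delta^*}r+|\mathcal N_T|,\qquad
 \langle\mathcal N\rangle_T\le C(1+X^*)^{2q}\Bigl(\frac{\Delta^*}r\Bigr)^2 .
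\]
The maximal inequality for $\exp(\pm2a\mathcal N-2a^2\langle\mathcal N\rangle)$ gives
\[
 \PP\Bigl(\sup_{t<\tau,\ t\le T}\frac{|\mathcal N_t|}{1+\langle\mathcal N\rangle_t}>a\Bigr)\le2e^{-2a^2},\qquad a>0 .
\]
Therefore $\mathbf 1_{\{\tau>T\}}|I_T-\tilde I_T|/r$ is moderate.

Now let $0\le f\le1$ have Lipschitz constant at most $1$. On $\{\tau>T\}$ neither solution explodes, and the inequality $1-e^{a}\le|a|$ gives
\[
 f(X)e^{I_T}-f(\tilde X)e^{\tilde I_T}\le e^{I_T}\bigl(C_2\Delta^*+|I_T-\tilde I_T|\bigr).
\]
Using \eqref{eqn:moderate}, we conclude that
\[
 \mu^\y(f)-\mu^{\tilde\y}(f)\le\nu(\tau\le T)+\int_{\{\tau>T\}}\bigl(C_2\Delta^*+|I_T-\tilde I_T|\bigr)\,d\nu\le Cr .
\]
Exchanging $\y$ and $\tilde\y$, and splitting a general $f$ into its positive and negative parts, we obtain (1). If $\rho=0$, then $X=\tilde X$, and the Lipschitz continuity of $f$ is not needed.

By (1), the set $\cO$ is open and the quotient is locally Lipschitz on it. Lemma \ref{lemma:KS} with $f=1$ shows that the law of $Y$ has density $\mu^\Y(1)$ with respect to Wiener measure. Hence $\Y\in\cO$ almost surely, and the lemma for general $f$ identifies the conditional expectation. This proves (2).

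Finally, if $\rho=0$, then $Z$ is the signal itself. If $b$ and $\rho h$ grow at most linearly, so do the coefficients of \eqref{eqn:Z}. In both cases $\zeta=\infty$ almost surely, which proves (3).
\end{proof}

\section{Failure of robustness}\label{sec:failure}

In this section $T=1$, $n=2$ and $d=1$. We consider
\begin{align}\label{eqn:gain}
 X_t=(\Theta,B_t),\qquad h(x)=a(x_1)x_2,\qquad f(X)=(1-|X^1_1|)^+=(1-|\Theta|)^+,
\end{align}
where $a$ is continuous and $\Theta$ is a real random variable independent of $(B,W)$. Thus $b=0$, $\rho=0$ and $\sigma$ is constant. Since $d=1$, the second level of a geometric rough path is $\frac12y_{s,t}^2$. The H\"older topology and the H\"older rough path topology therefore agree, and lifting the observation makes no difference.

Our second main result shows that the range of $\gamma$ in Theorem \ref{thm:robust} is optimal for every $\alpha$.

\begin{theorem}\label{thm:failure}
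Let $\alpha\in[0,1/2)$ and $\gamma>1/(1-\alpha)$. In \eqref{eqn:gain}, let $\Theta$ be standard normal and $a(x_1)=(1+x_1^2)^{\gamma/2}$. Then {\rm(A)}, {\rm(B)} and {\rm(H$_\gamma$)} hold. However, every Borel function $\Pi\colon\cC^\alpha\to\R$ with $\Pi(Y)=\pi(f)$ almost surely is discontinuous at almost every observation path.
\end{theorem}

We deduce the theorem from a lemma about general random gains.

\begin{lemma}\label{lemma:gain}
Let $\alpha\in[0,1/2)$. In \eqref{eqn:gain}, assume that $\PP(|\Theta|<1)>0$ and that, for some $q<2-2\alpha$,
\[
 \PP\bigl(R\le|a(\Theta)|\le2R\bigr)\ge\exp(-R^q)\qquad\text{for all large }R .
\]
Then every Borel version $\Pi\colon\cC^\alpha\to\R$ of $\pi(f)$ is discontinuous at almost every observation path.
\end{lemma}

\begin{proof}
Let $\omega_k=(k-\frac12)\pi$ and $e_k(t)=\sqrt2\sin(\omega_kt)$ for $k\ge1$. These functions form an orthonormal basis of $L^2[0,1]$. Define $\xi_k(y)=\int_0^1e_k\,dy$ by integration by parts. These coordinates determine the path, and under Wiener measure they are independent and standard normal.

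By the Karhunen--Lo\`eve expansion, the variables $\int_0^1e_kB\,dt$ are independent and centered normal with variances $\omega_k^{-2}$. Given $\Theta$, with $a(\Theta)=a$, the $\xi_k(Y)$ are thus independent and centered normal with variances $1+a^2/\omega_k^2$. Since $\prod_k(1+a^2/\omega_k^2)=\cosh a$, the conditional law of $Y$ has density
\[
 p(a,y)=(\cosh a)^{-1/2}\exp\Bigl(\frac12\sum_{k\ge1}\frac{a^2}{a^2+\omega_k^2}\,\xi_k(y)^2\Bigr)
\]
with respect to Wiener measure. The series converges for all $a$ on the set where $\sum_k\xi_k^2/\omega_k^2<\infty$, which has full measure. Hence the law of $Y$ is equivalent to Wiener measure. By Bayes' formula,
\begin{align}\label{eqn:bayes}
 \Pi(y)=\frac{\E\bigl[(1-|\Theta|)^+\,p(a(\Theta),y)\bigr]}{\E\bigl[p(a(\Theta),y)\bigr]}>0
\end{align}
for almost every $y$, with both expectations finite.

Choose $\beta\in(\alpha,1/2)$ such that $q<2-2\beta$, and set
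\[
 A_k=\omega_k^{1-\beta},\qquad g_k(t)=A_k\int_0^te_k(s)\,ds .
\]
The $\alpha$-H\"older norm of $g_k$ is at most $C\omega_k^{\alpha-\beta}$, which tends to $0$. Adding $g_k$ to a path increases $\xi_k$ by $A_k$ and leaves the other coordinates unchanged.

By the Cameron--Martin theorem, for almost every $y$ formula \eqref{eqn:bayes} holds at $y$ and at all the points $y+g_k$. By the Borel--Cantelli lemma, we may also assume that $|\xi_k(y)|\le A_k/2$ for all large $k$. Fix such a $y$.

On $\{|\Theta|\le1\}$ the gain $a=a(\Theta)$ is bounded. There, for large $k$,
\[
 p(a,y+g_k)\le p(a,y)\exp(CA_k^2/\omega_k^2)\le Cp(a,y).
\]
So the numerator in \eqref{eqn:bayes} stays bounded along the sequence $y+g_k$. If $\omega_k\le|a|\le2\omega_k$, keeping only the $k$-th term of the series gives $p(a,y+g_k)\ge\exp(A_k^2/16-\omega_k)$. Hence the denominator is at least
\[
 \exp\Bigl(\frac1{16}\,\omega_k^{2-2\beta}-\omega_k-\omega_k^q\Bigr).
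\]
This tends to infinity because $2-2\beta>\max(1,q)$. We conclude that $\Pi(y+g_k)\to0$, whereas $y+g_k\to y$ in $\cC^\alpha$ and $\Pi(y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Conditions (A) and (B) are immediate. The nonzero partial derivatives of $h$ of order $j\ge1$ have the form $a^{(j)}(x_1)x_2$ or $a^{(j-1)}(x_1)$. Every derivative of $a$ is bounded by a multiple of $a$. These partial derivatives are therefore bounded by $C|h|$ and $Cm^\gamma$, respectively, which gives (H$_\gamma$).

For large $R$ we have $\PP(R\le a(\Theta)\le2R)\ge\exp(-CR^{2/\gamma})$. Since $2/\gamma<2-2\alpha$, Lemma \ref{lemma:gain} applies with any $q$ between these two numbers.
\end{proof}

\begin{remark}
Lemma \ref{lemma:gain} also applies, for every $\alpha<1/2$, when $a(x_1)=x_1$ and $\Theta$ is exponentially distributed. So the Gaussian tail condition in (A) cannot be replaced by an exponential moment, even for a quadratic sensor. In terms of $U=\Theta B$, this model reads
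\[
 d\Theta=0,\qquad dU=\Theta\,dB,\qquad dY=U\,dt+dW .
\]
Thus globally Lipschitz coefficients, independent noises and an initial law with an exponential moment do not imply that a robust filter exists.
\end{remark}

\begin{thebibliography}{CDFO13}

\bibitem[BBH83]{BBH83} J.~S. Baras, G.~L. Blankenship and W.~E. Hopkins, Jr., \emph{Existence, uniqueness, and asymptotic behavior of solutions to a class of Zakai equations with unbounded coefficients}, IEEE Trans. Automat. Control 28 (1983), 203--214.

\bibitem[BFLZ25]{BFLZ25} F.~Bugini, P.~K. Friz, K.~L\^e and H.~Zhang, \emph{Rough stochastic filtering}, arXiv:2509.11825.

\bibitem[CC05]{CC05} J.~M.~C. Clark and D.~Crisan, \emph{On a robust version of the integral representation formula of nonlinear filtering}, Probab. Theory Related Fields 133 (2005), 43--56.

\bibitem[CDFO13]{CDFO13} D.~Crisan, J.~Diehl, P.~K. Friz and H.~Oberhauser, \emph{Robust filtering: correlated noise and multidimensional observation}, Ann. Appl. Probab. 23 (2013), 2139--2160.

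\bibitem[Cla78]{Cla78} J.~M.~C. Clark, \emph{The design of robust approximations to the stochastic differential equations of nonlinear filtering}, in: Communication Systems and Random Process Theory, Sijthoff \& Noordhoff, 1978, 721--734.

\bibitem[Dav08]{Dav08} A.~M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008), abm009.

\bibitem[DOR15]{DOR15} J.~Diehl, H.~Oberhauser and S.~Riedel, \emph{A L\'evy area between Brownian motion and rough paths with applications to robust nonlinear filtering and rough partial differential equations}, Stochastic Process. Appl. 125 (2015), 161--181.

\bibitem[DS87]{DS87} M.~H.~A. Davis and M.~P. Spathopoulos, \emph{Pathwise nonlinear filtering for nondegenerate diffusions with noise correlation}, SIAM J. Control Optim. 25 (1987), 260--278.

\bibitem[FH14]{FH14} P.~K. Friz and M.~Hairer, \emph{A Course on Rough Paths}, Springer, 2014.

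\bibitem[Flo93]{Flo93} P.~Florchinger, \emph{Zakai equation of nonlinear filtering with unbounded coefficients. The case of dependent noises}, Systems Control Lett. 21 (1993), 413--422.

\bibitem[FM82]{FM82} W.~H. Fleming and S.~K. Mitter, \emph{Optimal control and nonlinear filtering for nondegenerate diffusion processes}, Stochastics 8 (1982), 63--77.

\bibitem[FV10]{FV10} P.~K. Friz and N.~B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem[Kus84]{Kus84} H.~J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes}, MIT Press, 1984.

\bibitem[RS17]{RS17} S.~Riedel and M.~Scheutzow, \emph{Rough differential equations with unbounded drift term}, J. Differential Equations 262 (2017), 283--312.

\bibitem[Sus81]{Sus81} H.~J. Sussmann, \emph{Rigorous results on the cubic sensor problem}, in: Stochastic Systems: The Mathematics of Filtering and Identification and Applications, Reidel, 1981.

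\bibitem[SZY26]{SZY26} Z.~Sun, S.~Zhou and S.~S.-T. Yau, \emph{Well-posedness of filtering equations in weighted Sobolev spaces with unbounded system coefficients}, arXiv:2609.03549.

\bibitem[XXY26]{XXY26} J.~Xiong, W.~Xu and Y.~Yang, \emph{Uniqueness and stability of nonlinear filtering equations with unbounded random coefficients}, arXiv:2609.28985.

\end{thebibliography}

\end{document}
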